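# Sharp decay conditions for relative heat traces and determinants on surfaces with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be a metric with hyperbolic cusps on a surface and let $h=e^{2\varphi}g$. Aldana expanded the relative heat trace of $(h,g)$ with remainder $O(t^\nu)$ when $\varphi$ and some of its derivatives are $O(y^{-5\nu-8})$. We replace $5\nu+8$ by the optimal exponent $2\nu+1$ and require no decay of derivatives. For the relative determinant we lower the exponent from $11$ to any number greater than $1$. At the critical exponent $1$ we give, for all $\varphi$ of finite Dirichlet energy, a necessary and sufficient condition for the determinant to exist. In that class we prove Polyakov's formula and solve the extremal problem.

## 1. Introduction

Let $(M,g)$ be a connected oriented surface consisting of a compact part and $m\ge1$ cusps
$$Z_i=(\mathbb R/\mathbb Z)_x\times[a,\infty)_y,\qquad g|_{Z_i}=y^{-2}(dx^2+dy^2),\qquad a\ge2 .$$
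Extend $y$ to a smooth function $y\geq1$ on $M$. The symbols $\nabla$, $dA$, $\Delta\ge0$ and the Sobolev spaces $H^n$ refer to $g$. We write $A_g$ for the area, $R_g$ for the Gauss curvature, and $\zeta_R$ for Riemann's zeta function.

For bounded real $\varphi$ put $h=e^{2\varphi}g$, $\Delta_h=e^{-2\varphi}\Delta$, and
$$\Theta(t)=\operatorname{Tr}\big(e^{\varphi}e^{-t\Delta_h}e^{-\varphi}-e^{-t\Delta}\big),\qquad \zeta(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\Theta(t)\,dt .$$
Müller's relative determinant [9] is $\det(\Delta_h,\Delta_g)=e^{-\zeta'(0)}$. We ask when it exists, and when, for an integer $\nu\ge1$, there is an expansion
$$\Theta(t)=\sum_{j=0}^{\nu}a_jt^{j-1}+O(t^\nu),\qquad t\downarrow0. \tag{1}$$

### Previous results

* Aldana [2, Theorem 3.6] obtains (1) when $\varphi,\nabla\varphi,\Delta\varphi$ are $O(y^{-k})$ with $k\ge5\nu+8$, with further decay conditions on derivatives up to order $\nu$. For $k\ge11$ she defines the determinant and proves Polyakov's formula. She notes that the factor of the hyperbolic metric decays in general only like $1/y$, and so lies outside her class.
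* Albin, Aldana and Rochon [1], using Vaillant's heat calculus, treat factors that are smooth functions of $(x,1/y)$ up to $y=\infty$ and constant there. When the $1/y$ term vanishes, they prove Polyakov's formula and maximality of the hyperbolic metric for a renormalized determinant. They also allow funnels, which we do not consider.
* Finski [6] proves an anomaly formula when both metrics are exactly hyperbolic near the punctures. It contains an extra cusp term, given by Wolpert norms.
* On closed surfaces, Park, Pfeffer and Sheffield [11] prove a loop-measure form of Polyakov's formula for Lipschitz factors. Their Question 6.5 asks for heat trace expansions at low regularity.

### New results

Let $\mathcal H^{n,k}$ be the set of real $\varphi\in H^n(M)$ with $|\varphi|\le Cy^{-k}$. Since $M$ has finite area, bounded derivatives are square integrable, so no decay of derivatives is imposed. By Bochner's formula, $\mathcal H^{2,k}$ contains Aldana's class $\{\varphi,\nabla\varphi,\Delta\varphi=O(y^{-k})\}$. *Tame convergence* means convergence in $H^n$ with uniformly bounded sup norms.

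Let $p_t(d)$ be the heat kernel of the hyperbolic plane $\mathbb H$ at distance $d$, and let $\delta(v)=2\operatorname{arsinh}(v/2)$. Set
$$\bar\varphi(y)=\sum_{i=1}^m\int_0^1\varphi|_{Z_i}(x,y)\,dx,\qquad W(t)=4\int_a^\infty\bar\varphi(y)\sum_{l\ge1}p_t\big(\delta(l/y)\big)\frac{dy}{y^2}.$$

**Theorem 1.** *Let $n\ge1$ be an integer, $k>0$ and $\varphi\in\mathcal H^{n,k}$. Then $\Theta(t)$ is defined, and*
$$\Theta(t)=\sum_{j=0}^na_j(\varphi)t^{j-1}-tW'(t)+o(t^{n-1})+O(t^{k-1/2}).$$
*The $a_j$ are continuous under tame convergence. For $\varphi\in C_c^\infty$ they are the differences of the integrated heat invariants of $h$ and $g$. Always $a_0=(A_h-A_g)/4\pi$ and $a_1=0$.*

*If $\bar\varphi=O(y^{-\kappa})$ with $\kappa>0$, then $tW'(t)=O(t^{(\kappa-1)/2})$. If $y^\kappa\bar\varphi(y)\to r$, then*
$$t^{(1-\kappa)/2}\,tW'(t)\longrightarrow \frac r\pi\,2^{\kappa-1}(\kappa-1)\,\Gamma\Big(\frac{\kappa+1}2\Big)\zeta_R(\kappa+1). \tag{2}$$

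**Theorem 2.** *Let $\nu\ge1$ be an integer.*

*(a) Expansion (1) holds for all $\varphi\in\mathcal H^{\nu+1,\,2\nu+1}$. It suffices that $\varphi\in\mathcal H^{\nu+1,\,\nu+1/2}$ and $\bar\varphi=O(y^{-2\nu-1})$.*

*(b) For each $k<2\nu+1$, it fails for some smooth $\varphi$ with $\nabla^j\varphi=O(y^{-k})$ for all $j\ge0$.*

*(c) It fails for some smooth $\varphi$ with $\nabla^j\varphi=O(y^{-N})$ for all $N$ and all $j\le\nu$.*

Thus both the exponent $2\nu+1$ and the number $\nu+1$ of derivatives are optimal. For $\nu\ge2$ the statement in [2] lists only $\nu$ derivatives. Its proof, however, uses a local heat expansion with uniform remainder on the universal cover of the cusp, which presupposes bounds on higher derivatives. Part (c) shows that some such assumption is necessary.

**Theorem 3.** *Let $\varphi\in\mathcal H^{1,1}$. Then $\zeta$ continues meromorphically to $\operatorname{Re}s>0$, and $\zeta(s)=O(s)$ as $s\downarrow0$. The derivative $\zeta'(0+)=\lim_{s\downarrow0}\zeta(s)/s$ exists if and only if*
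$$\operatorname{res}\varphi:=\lim_{Y\to\infty}\frac1{\log Y}\int_a^Y\bar\varphi(y)\,dy$$
*exists. In that case $\det(\Delta_h,\Delta_g):=e^{-\zeta'(0+)}$ satisfies*
$$\log\det(\Delta_h,\Delta_g)=\log\frac{A_h}{A_g}-\frac1{12\pi}\int_M\big(|\nabla\varphi|^2+2R_g\varphi\big)dA-\frac\pi3\operatorname{res}\varphi. \tag{3}$$
*If also $\varphi\in H^2$ and $\bar\varphi=r/y+O(y^{-1-\epsilon})$ for some $\epsilon>0$, then $\zeta$ is holomorphic at $0$. This applies to all of $\mathcal H^{2,k}$ when $k>1$.*

The condition $k>1$ is sharp. If $\varphi=y^{-1}\sin(\log\log y)$ for large $y$, all covariant derivatives of $\varphi$ are $O(1/y)$. But $\operatorname{res}\varphi$ does not exist, because $\int_0^L\sin(\log r)\,dr=\frac L2(\sin\log L-\cos\log L)$.

When $h$ has exactly hyperbolic cusps, the last term of (3) corresponds to Finski's cusp term.

**Theorem 4.** *Suppose $\chi(M)<0$, and let $g_*=e^{2\varphi_*}g$ be the complete metric of curvature $-1$. Then $\varphi_*\in\mathcal H^{1,1}$ and $r_*=\operatorname{res}\varphi_*$ exists. For every real $r$,*
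$$\sup\big\{\det(\Delta_h,\Delta_g):\varphi\in\mathcal H^{1,1},\ A_h=A_{g_*},\ \operatorname{res}\varphi=r\big\}=e^{\pi(r_*-r)/3}\det(\Delta_{g_*},\Delta_g).$$
*The supremum is attained if and only if $r=r_*$, and then only at $g_*$. For $r=0$ it equals the supremum over $\varphi\in C_c^\infty$ with the same area, and hence the supremum over Aldana's class.*

So admitting decay $1/y$ produces a maximizer only if the residue is fixed at $r_*$. With the residue free, the determinant is unbounded above.

The proofs of Theorems 1 and 3 also apply to closed surfaces, with $W=0$ and $\operatorname{res}\varphi=0$. There they give the expansion for $\varphi\in H^n\cap L^\infty$ and Polyakov's formula for $\varphi\in H^1\cap L^\infty$.

**Method.** The method of images separates a local term, which needs regularity but no decay, from terms that wind around the cusps, which need decay but no regularity. The use of Gagliardo–Nirenberg inequalities for the local term follows the work of Smith and Zworski on potentials [12]. The variational identity and the final convexity argument go back to [10].

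## 2. Kernel estimates

Put $D=t\partial_t$. We write $f=O_*(t^\alpha)$ if both $f$ and $Df$ are $O(t^\alpha)$, and define $o_*$ in the same way. Throughout, $\ell\in\{0,1\}$.

Let $X$ be one of $M$, $\mathbb R^2$, $\mathbb H$, $\mathbb H/\mathbb Z$, with its metric $g_X$. A *density* is a measurable function $\rho$ with $B^{-1}\le\rho\le B$. Constants may depend on $B$. The operator $L_\rho=\rho^{-1}\Delta$ is self-adjoint on $L^2(\rho\,dA)$, with the same domain as $\Delta$. Set
$$G_\rho(\lambda)=(\Delta+\lambda\rho)^{-1},\qquad E_\rho(t)=e^{-tL_\rho}\rho^{-1}.$$
The kernel $E_\rho(t;z,w)$ with respect to $dA$ is the heat kernel of the metric $\rho g_X$. For $|\arg\lambda|\le3\pi/4$ we have $\|G_\rho(\lambda)\|\le C/|\lambda|$. Let $\mathcal C$ be the boundary of $\{|\tau|\ge1,\ |\arg\tau|\le3\pi/4\}$, oriented upward. Then
$$D^\ell E_\rho(t)=\frac1{2\pi it}\int_{\mathcal C}\tau^\ell e^\tau G_\rho(\tau/t)\,d\tau. \tag{4}$$

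Let $\omega=1$ on $\mathbb R^2$ and $\mathbb H$, and $\omega=1+y$ on $M$ and $\mathbb H/\mathbb Z$. A unit ball about $z\in\mathbb H$ covers each point of $\mathbb H/\mathbb Z$ at most $C(1+y(z))$ times. Interior elliptic estimates and the embedding $H^2_{\rm loc}\subset C^{1/2}_{\rm loc}$ therefore show that $z\mapsto(\Delta+1)^{-1}(z,\cdot)\in L^2$ is continuous, with
$$\|(\Delta+1)^{-1}(z,\cdot)\|_2^2\le C\omega(z). \tag{5}$$
Factoring out $(\Delta+1)^{-1}$ on both sides gives
$$\big|(F(L_\rho)\rho^{-1})(z,z)\big|\le C\omega(z)\sup_{x\in\operatorname{spec}L_\rho}(1+x)^2|F(x)|, \tag{6}$$
and the kernel is continuous whenever the supremum is finite.

**Lemma 5 (locality).** *Suppose the metrics $\rho g_X$ and $\rho'g_{X'}$ agree under a conformal identification of open sets containing the balls of radius $r$ about $z$. Then for every $N$,*
$$E_\rho(t;z,z)-E_{\rho'}(t;z,z)=(\omega(z)+\omega'(z))\,O_*(t^N),$$
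*with constants depending only on $r$, $B$, $N$ and the two spaces.*

*Proof.* As in [4], write $e^{-tL_\rho}=(4\pi t)^{-1/2}\int e^{-s^2/4t}\cos(s\sqrt{L_\rho})\,ds$. Solutions of $\rho u_{ss}+\Delta u=0$ propagate with speed at most $\sqrt B$. The energy proof of this needs no regularity of $\rho$.

Insert an even smooth cutoff supported in $|s|<r/(4\sqrt B)$ and equal to $1$ near $0$. The resulting kernels for $\rho$ and $\rho'$ agree near $(z,z)$. What remains is $F_t(L_\rho)$, where $\sup_{x\ge0}(1+x)^2|D^\ell F_t(x)|=O(t^N)$. Apply (6). ∎

**Lemma 6.** *Let $\rho=1+q$ be a density on $\mathbb H$ with $|q|\le Cy^{-k}$. There is $c>0$ such that, for small $t$,*
$$\big|D^\ell\big(E_\rho(t;z,w)-p_t(d(z,w))\big)\big|\le Cy(z)^{-k}t^{-1}e^{-c\,d(z,w)/\sqrt t}.$$
*If $\rho$ is $1$-periodic in $x$, the heat kernel on $\mathbb H/\mathbb Z$ is $\sum_{l\in\mathbb Z}E_\rho(t;z,w+l)$ for such $t$.*

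*Proof.* Let $\lambda=\tau/t$ with $\tau\in\mathcal C$, and $\mu=|\lambda|^{1/2}\ge t^{-1/2}$. The resolvent kernel of $\mathbb H$ is
$$G_1(z,w)=\frac1{2\pi}\int_d^\infty\frac{e^{-r\sqrt{\lambda+1/4}}}{\sqrt{2\cosh r-2\cosh d}}\,dr,\qquad d=d(z,w).$$
We have $2\cosh r-2\cosh d\ge r^2-d^2$ and $\operatorname{Re}\sqrt{\lambda+1/4}\ge\mu/3$. Hence $|G_1|\le K_0(\mu d/3)/2\pi$, where $K_0$ is the modified Bessel function. For $c\le1/6$ and large $\mu$ it follows that
$$\|e^{(c\mu+k)d(\cdot,z)}G_1(\cdot,z)\|_2\le C/\mu. \tag{7}$$

We now use the Combes–Thomas argument [5]. Let $\beta$ be real and bounded, with $|\nabla\beta|\le c\mu$. The quadratic form of $\Delta+\lambda\rho$ has modulus at least $C^{-1}(\|\nabla f\|^2+\mu^2\|f\|^2)$. Conjugation by $e^\beta$ changes it by at most $2c\mu\|\nabla f\|\|f\|+c^2\mu^2\|f\|^2$. For small $c$ we obtain
$$\|e^\beta G_\rho e^{-\beta}\|\le C\mu^{-2}. \tag{8}$$

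Take $\beta=c\mu\min\{d(\cdot,w),d(z,w)\}$. The identity $G_\rho-G_1=-\lambda G_1q(1-\lambda G_\rho q)G_1$ gives
$$|(G_\rho-G_1)(z,w)|\le C\mu^2\,\|e^{-\beta}qG_1(\cdot,z)\|_2\,\|e^\beta G_1(\cdot,w)\|_2 .$$
Now $\beta\ge c\mu(d(z,w)-d(\cdot,z))$ and $|q|\le Cy(z)^{-k}e^{kd(\cdot,z)}$. By (7), the right side is at most $Cy(z)^{-k}e^{-c\mu d(z,w)}$. Formula (4) gives the first claim.

For $f\in C_c(\mathbb H)$ and fixed $z_0$, (8) implies $e^{c\mu d(\cdot,z_0)}G_\rho f\in L^2$. For large $\mu$, the sum $\sum_le^{-2c\mu d(z+l,z_0)}$ is bounded in $z$. By Cauchy–Schwarz, the periodization of $G_\rho f$ lies in $L^2(\mathbb H/\mathbb Z)$. It is therefore the resolvent on the quotient applied to the periodization of $f$. The second claim follows from (4), since the sum of kernels converges locally uniformly. ∎

## 3. A variational identity

Let $|\varphi|\le Cy^{-k}$ with $k>0$. Put $q=e^{2\varphi}-1$ and $\rho_u=1+uq$ for $0\le u\le1$. Write $E^u=E_{\rho_u}$ and $G^u=G_{\rho_u}$, and define
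$$\Phi(t)=\int_0^1\!\!\int_Mq(z)E^u(t;z,z)\,dA\,du .$$
By (6) and $\int|q|\omega\,dA<\infty$, this integral converges and can be differentiated in $t$.

**Lemma 7.** *The operator defining $\Theta(t)$ is trace class. For fixed $t$, $\Theta(t)$ is continuous in $\varphi$ for the norm $\sup y^k|\varphi|$. Moreover*
$$\Theta=-D\Phi .$$
*As $t\to\infty$, both $\Phi(t)-\log(A_h/A_g)$ and $\Theta(t)$ decay exponentially.*

*Proof.* Put $w=y^{-k/2}$. By (5), $wG_\rho$ and $G_\rho w$ are Hilbert–Schmidt, uniformly on $\mathcal C/t$ for fixed $t$. The identity $G_\rho-G_{\rho'}=-\lambda G_\rho(\rho-\rho')G_{\rho'}$ and (4) give the trace norm bound
$$\|E_\rho(t)-E_{\rho'}(t)\|_1\le C_t\sup y^k|\rho-\rho'|.$$
They also show that $E^u-E^0$ is $C^1$ in $u$ in trace norm, with
$$\partial_uE^u=-\frac1{2\pi i}\int_{\mathcal C/t}\lambda e^{t\lambda}G^uqG^u\,d\lambda .$$

The operator $y^{-\alpha}e^{-t\Delta}$ is trace class for every $\alpha>0$ [2, Corollary 2.3]. Hence so are $wE^u$ and $E^uw$. Since $\rho_u^{1/2}-1=O(y^{-k})$, the operator $\rho_u^{1/2}E^u\rho_u^{1/2}-E^0$ is trace class, with trace
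$$\Theta_u=\operatorname{Tr}(E^u-E^0)+uT_u,\qquad T_u=\operatorname{Tr}(qE^u).$$
As $\Theta_1=\Theta$, the first two claims follow. Factoring $(q/w)E^uw$ into two Hilbert–Schmidt operators shows that $T_u=\int qE^u(t;z,z)\,dA$.

Next, $\operatorname{Tr}(\rho_uG^uqG^u)=\operatorname{Tr}((q/w)G^u\rho_uG^uw)$ and $G^u\rho_uG^u=-\partial_\lambda G^u$. Integration by parts in $\lambda$ gives $\operatorname{Tr}(\rho_u\partial_uE^u)=-T_u-DT_u$. Thus
$$\partial_u\Theta_u=\operatorname{Tr}(\rho_u\partial_uE^u)+T_u=-DT_u .$$
Integrating in $u$ gives $\Theta=-D\Phi$.

Finally, $0$ is a simple isolated eigenvalue of $\Delta$ [8]. By min–max, the operators $L_{\rho_u}$ have a uniform spectral gap. So (6) gives, for $t\ge1$,
$$\Big|D^\ell\Big(E^u(t;z,z)-\frac1{A_g+u\int q\,dA}\Big)\Big|\le Ce^{-ct}\omega(z).$$
Integrating against $q\,dA\,du$ proves the last claim. ∎

## 4. The expansion in the plane

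Fix a ball $Q\subset\mathbb R^2$ and an integer $n\geq1$.

**Proposition 8.** *Let $\rho$ be a density on $\mathbb R^2$ and let $|\psi|\le B$. Suppose $\psi$ and $\rho-1$ lie in $H^n$ and are supported in $Q$. Put $\mathcal N=1+\|\psi\|_{H^n}^2+\|\rho-1\|_{H^n}^2$. Then*
$$\int\psi(z)E_\rho(t;z,z)\,dz=\sum_{j=0}^nb_j(\psi,\rho)t^{j-1}+\mathcal R(t),$$
*where $|b_j|\le C\mathcal N$, $|D^\ell\mathcal R(t)|\le C\mathcal Nt^{n-1}$ for $t\le1$, and $\mathcal R=o_*(t^{n-1})$. The constant $C$ depends only on $n,B,Q$. The $b_j$ are continuous under tame convergence, and*
$$b_0=\frac1{4\pi}\int\psi,\qquad b_1=\frac1{24\pi}\int\nabla(\psi/\rho)\cdot\nabla\log\rho .$$

*Proof.* **Step 1: products.** For $1\le|\alpha|\le n$, the Gagliardo–Nirenberg inequality states
$$\|\partial^\alpha f\|_{2n/|\alpha|}\le C\|f\|_\infty^{1-|\alpha|/n}\|f\|_{H^n}^{|\alpha|/n}.$$
Let $f_0,\dots,f_p\in H^n$ be bounded by a fixed constant. Hölder's inequality gives
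$$\int_Q\prod_i|\partial^{\alpha_i}f_i|\le C\Big(1+\sum_i\|f_i\|_{H^n}^2\Big)\quad\text{if all }|\alpha_i|\le n\text{ and }\sum_i|\alpha_i|\le2n. \tag{9}$$
Under tame convergence, the differentiated factors converge in $L^{2n/|\alpha_i|}$, and the others converge boundedly in measure. So these products converge in $L^1(Q)$, and in $L^2(Q)$ if $\sum|\alpha_i|\le n$. We draw two consequences.

(i) If $F$ is smooth and $F(f_0,\dots,f_p)$ is supported in $Q$, its squared $H^n$ norm obeys the bound in (9). The constant depends on the $C^n$ norm of $F$ on the range. The composition is continuous under tame convergence. This follows from the chain rule.

(ii) If $f_0$ is supported in $Q$, then
$$J(e_1,\dots,e_p)=\int f_0(z)\prod_{i\ge1}f_i(z+e_i)\,dz$$
is of class $C^{2n}$, and its derivatives up to order $2n$ obey the bound in (9).

To prove (ii), first take the $f_i$ smooth. In a derivative of order at most $2n$, at most one factor carries more than $n$ derivatives. Integrate by parts until it carries exactly $n$. The other factors then carry at most $n$ in total, and (9) applies. The general case follows because mollifications converge tamely and translation is tamely continuous.

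**Step 2: freezing the density.** Write $\lambda=\theta\varepsilon^{-2}$ with $|\theta|=1$, $|\arg\theta|\le3\pi/4$ and $0<\varepsilon\le1$. Fix $z$ and put $\mathsf G=(\Delta+\lambda\rho(z))^{-1}$ and $V=\rho-\rho(z)$. Iterating the resolvent identity gives
$$G_\rho-\mathsf G=\sum_{p=1}^{2n+1}(-\lambda)^p(\mathsf GV)^p\mathsf G+\lambda^{2n+2}(\mathsf GV)^{n+1}G_\rho(V\mathsf G)^{n+1}. \tag{10}$$
Every term on the right has a continuous kernel, by (5). We evaluate these kernels at $(z,z)$ and integrate against $\psi(z)\,dz$.

We have $\mathsf G(w+\varepsilon v,w)=\gamma(\rho(z),v)$, where $\gamma(r,v)=K_0(\sqrt{\theta r}\,|v|)/2\pi$. For $r\in[B^{-1},B]$,
$$|\partial_r^j\gamma(r,v)|\le C_j\Lambda(v),\qquad\Lambda(v)=(1+|\log|v||)e^{-c|v|}.$$
For $v=(v_1,\dots,v_p)\in(\mathbb R^2)^p$, put $v_0=v_{p+1}=0$ and $\Pi_p(v)=\prod_{i=0}^p\Lambda(v_{i+1}-v_i)$. All moments of $\Pi_p$ are finite, because $(1+|v|)^N\Lambda\in L^1\cap L^2$ for every $N$.

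The $p$-th term of (10) contributes
$$I_p(\varepsilon)=(-\theta)^p\iint\psi(z)\prod_{i=0}^p\gamma(\rho(z),v_{i+1}-v_i)\prod_{i=1}^p\big(\rho(z+\varepsilon v_i)-\rho(z)\big)\,dz\,dv .$$
This formula defines an even function of $\varepsilon\in\mathbb R$, as the substitution $v\mapsto-v$ shows, and $I_p(0)=0$.

Expand the last product in terms of $\rho-1$. The $z$-integral becomes a finite sum of terms $\Pi_p(v)J(\varepsilon v)$, with $J$ as in (ii). The translated factors are copies of $\rho-1$, and the untranslated factor has the form
$$f_0=\Pi_p(v)^{-1}\,\psi\,(1-\rho)^j\prod_i\gamma(\rho,v_{i+1}-v_i).$$
This $f_0$ is bounded, and $\|f_0\|_{H^n}^2\le C\mathcal N$ by (i), uniformly in $v$ and $\theta$. By (ii) and dominated convergence, $I_p\in C^{2n}(\mathbb R)$ with norm at most $C\mathcal N$. Its Taylor coefficients at $0$ are tamely continuous in $(\psi,\rho)$.

**Step 3: the remainder.** At $(z,z)$, the last term of (10) has modulus at most $C|\lambda|^{2n+1}\|(V\mathsf G)^{n+1}(\cdot,z)\|_2^2$. The squared norm is an integral over $2n+1$ points, with $2n+2$ factors $V$. Rescaling these points by $\varepsilon$ cancels $|\lambda|^{2n+1}$. The arithmetic–geometric mean inequality then bounds the term by
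$$C\int\Pi_{2n+1}(v)\sum_i|\rho(z+\varepsilon v_i)-\rho(z)|^{2n+2}\,dv .$$
For $e\in\mathbb R^2$,
$$\varepsilon^{-2n}\int|\rho(z+\varepsilon e)-\rho(z)|^{2n+2}dz\le C|e|^{2n}\|\nabla\rho\|_{2n}^{2n}\le C\mathcal N|e|^{2n}.$$
The left side tends to $0$ with $\varepsilon$. Indeed, the difference quotients converge in $L^{2n}$, and the two extra factors tend to $0$ boundedly in measure.

Together with Taylor's theorem for the $I_p$, this gives
$$\int\psi(z)(G_\rho-\mathsf G)(z,z)\,dz=\sum_{j=1}^n\beta_j(\theta)\varepsilon^{2j}+o(\varepsilon^{2n}).$$
Here $|\beta_j|\le C\mathcal N$, and the remainder is at most $C\mathcal N\varepsilon^{2n}$ uniformly in $\theta$.

**Step 4: the heat kernel.** For a constant density, the heat kernel on the diagonal is $1/4\pi t$. Insert the last expansion in (4), with $\varepsilon^2=t/|\tau|$. Dominated convergence gives expansions of $D^\ell\int\psi E_\rho(t;z,z)\,dz$ for $\ell=0,1$, with the stated bounds and continuity. Integrating the expansion for $\ell=1$ against $dt/t$ over $[t,2t]$ shows that its coefficients are $(j-1)b_j$.

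For smooth data, $b_j$ is the integral of $\psi$ times the $j$-th classical heat coefficient of the metric $\rho|dz|^2$. For $j=1$ that coefficient is the curvature divided by $12\pi$, namely $(24\pi\rho)^{-1}\Delta\log\rho$. This gives the formula for $b_1$, which extends by continuity. ∎

## 5. Proof of Theorem 1

We first prove that
$$\Phi(t)=\sum_{j=0}^nB_jt^{j-1}+W(t)+o_*(t^{n-1})+O_*(t^{k-1/2}), \tag{11}$$
where
$$B_0=\frac{A_h-A_g}{4\pi},\qquad B_1=\frac1{12\pi}\int_M\big(|\nabla\varphi|^2+2R_g\varphi\big)dA. \tag{12}$$
By Lemma 7, this gives the expansion of $\Theta$ with $a_j=(1-j)B_j$.

Choose $\eta\in C_c^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}\eta(2^{-j}y)=1$. Let $Y$ run over the powers of $2$ that are at least $16a$, and put $\eta_\infty=\sum_Y\eta(y/Y)$ on each cusp. Then $1-\eta_\infty$ has compact support.

For each cusp, extend $q$ by zero to $\mathbb H/\mathbb Z$ and lift it to $\mathbb H$. Let $\widetilde E^u$ be the heat kernel on $\mathbb H$ for the density $1+uq$. By Lemmas 5 and 6, on $\operatorname{supp}\eta_\infty$,
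$$E^u(t;z,z)=\widetilde E^u(t;z,z)+\sum_{l\ne0}\widetilde E^u(t;z,z+l)+y\,O_*(t^N).$$
The last term contributes $O_*(t^N)$ to $\Phi$, for every $N$.

### The winding terms

We have $d(z,z+l)=\delta(|l|/y)$. The substitution $l/y=\sqrt t\,v$ gives
$$\int_0^\infty y^{-2k}\sum_{l\ge1}\frac{e^{-c\delta(l/y)/\sqrt t}}t\,\frac{dy}{y^2}=\zeta_R(2k+1)\,t^{k-1/2}\int_0^\infty v^{2k}e^{-c\delta(\sqrt t\,v)/\sqrt t}\,dv .$$
The last integral is finite for small $t$, since $\delta(v)\sim2\log v$ at infinity. It decreases as $t\downarrow0$, since $\delta$ is concave and $\delta(0)=0$. So the whole expression is $O(t^{k-1/2})$.

By Lemma 6, we may therefore replace $\widetilde E^u(t;z,z+l)$ by $p_t(\delta(|l|/y))$ at a cost of $O_*(t^{k-1/2})$. At the same cost we may replace $\eta_\infty q$ by $2\varphi$ on the cusps, since the difference is $O(y^{-2k})$ and $p_t$ satisfies (13) below. Hence the terms with $l\neq0$ contribute $W(t)+O_*(t^{k-1/2})$.

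### The local terms

We choose conformal local diffeomorphisms $\pi_\alpha:U_\alpha\to M$, with $U_\alpha\subset\mathbb R^2$ and $\pi_\alpha^*g=e^{2\sigma_\alpha}|dz|^2$, together with cutoffs $\chi_\alpha\in C_c^\infty(U_\alpha)$ and weights $w_\alpha$.

* Split $1-\eta_\infty$ into finitely many pieces $\chi_\alpha$ supported in isothermal discs. These have weight $1$.
* For each cusp and each $Y$, take $U_\alpha=(-2,2)\times(1/4,4)$ and $\pi_\alpha(z)=Yz \bmod\mathbb Z$. Put $w_\alpha=1/Y$ and $\chi_\alpha=\chi(x)\eta(y)$, where $\chi\in C_c^\infty((-1,1))$ satisfies $\sum_j\chi(x+j)=1$. Here $e^{2\sigma_\alpha}=y^{-2}$ for all $Y$.

Since $Y$ is an integer, summing $w_\alpha\chi_\alpha$ over the fibres of a cusp chart gives $\eta(y/Y)$. So the fibre sums of all the $w_\alpha\chi_\alpha$ form a partition of unity on $M$, with bounded overlap and bounded gradients.

Choose $\tilde\chi_\alpha\in C_c^\infty(U_\alpha;[0,1])$ equal to $1$ near $\operatorname{supp}\chi_\alpha$, the same function for all cusp charts. Set
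$$\psi_\alpha=\chi_\alpha e^{2\sigma_\alpha}\,q\circ\pi_\alpha,\qquad\rho_{\alpha,u}=1-\tilde\chi_\alpha+\tilde\chi_\alpha e^{2\sigma_\alpha}\,\rho_u\circ\pi_\alpha .$$
Apply Lemma 5, comparing $\mathbb R^2$ with $M$ for the discs and with $\mathbb H$ for the cusp charts. Since $\sum w_\alpha<\infty$, the remaining part of $\Phi$ equals
$$\int_0^1\sum_\alpha w_\alpha\int_{\mathbb R^2}\psi_\alpha E_{\rho_{\alpha,u}}(t;z,z)\,dz\,du+O_*(t^N).$$

Proposition 8 applies with the same $B$ and $Q$ for all $\alpha$ and $u$. A cusp chart is a local isometry for the hyperbolic metric and is at most $4Y$-to-one. By (i), uniformly in $u$,
$$w_\alpha\mathcal N_\alpha\le C\Big(Y^{-1}+\|\varphi\|^2_{H^n(\{Y/4<y<4Y\})}\Big).$$
These bounds are summable. Dominated convergence proves (11), with $B_j=\int_0^1\sum_\alpha w_\alpha b_j(\psi_\alpha,\rho_{\alpha,u})\,du$. Along a tamely convergent sequence the tails of the sum are uniformly small, so the $B_j$ are tamely continuous.

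### The coefficients

Clearly $B_0=\frac1{4\pi}\int q\,dA$. Put $\varphi_u=\frac12\log\rho_u$ and $\dot\varphi_u=\partial_u\varphi_u$. Then $\psi_\alpha/\rho_{\alpha,u}=2\chi_\alpha\dot\varphi_u$, and $\log\rho_{\alpha,u}=2(\varphi_u+\sigma_\alpha)$ near $\operatorname{supp}\chi_\alpha$. Using $\Delta_{\mathbb R^2}\sigma_\alpha\,dz=R_g\,dA$ and summing over the partition of unity, we get
$$B_1=\frac1{6\pi}\int_0^1\!\!\int_M\big(\langle\nabla\dot\varphi_u,\nabla\varphi_u\rangle+R_g\dot\varphi_u\big)\,dA\,du .$$
This gives (12).

If $\varphi\in C_c^\infty$, then $B_j$ is the integral of $q$ times the $j$-th heat coefficient of $\rho_ug$, with respect to $dA\,du$. It is unchanged if $M$ is replaced by a closed surface containing a neighbourhood of $\operatorname{supp}\varphi$. On that surface, Lemma 7 identifies $(1-j)B_j$ with the difference of the integrated heat invariants.

### The function $W$

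We use McKean's formula
$$p_t(d)=\frac{2e^{-t/4}}{(4\pi t)^{3/2}}\int_d^\infty\frac{re^{-r^2/4t}}{\sqrt{2\cosh r-2\cosh d}}\,dr .$$
Since $2\cosh r-2\cosh d\ge r^2-d^2$, it gives
$$|D^\ell p_t(d)|\le Ct^{-1}e^{-d^2/8t}\qquad(t\le1). \tag{13}$$
Put $P_t^\ell(v)=t\,(D^\ell p_t)(\delta(\sqrt t\,v))$. By concavity of $\delta$, we have $|P_t^\ell(v)|\le Ce^{-\delta(v)^2/8}$, which decays faster than any power of $v$. Rescaling $r$ by $\sqrt t$ in McKean's formula gives, as $t\downarrow0$,
$$P_t^\ell(v)\to\frac1{4\pi}\Big(\frac{v^2}4-1\Big)^\ell e^{-v^2/4}.$$

Extend $\bar\varphi$ by zero to $(0,a)$. The substitution $l/y=\sqrt t\,v$ yields
$$D^\ell W(t)=\frac4{\sqrt t}\sum_{l\ge1}\frac1l\int_0^\infty\bar\varphi\Big(\frac l{v\sqrt t}\Big)P_t^\ell(v)\,dv. \tag{14}$$
Hence $\bar\varphi=O(y^{-\kappa})$ implies $W=O_*(t^{(\kappa-1)/2})$. Formula (2) follows by dominated convergence from
$$\int_0^\infty v^\kappa\Big(\frac{v^2}4-1\Big)e^{-v^2/4}dv=2^{\kappa-1}(\kappa-1)\Gamma\Big(\frac{\kappa+1}2\Big).\qquad∎$$

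## 6. Proof of Theorem 2

**(a)** Apply Theorem 1 with $n=\nu+1$, $k=\nu+\frac12$ and $\kappa=2\nu+1$.

**(b)** Choose $\kappa$ with $\max(k,2\nu-1)<\kappa<2\nu+1$, and take $\varphi=y^{-\kappa}$. All its covariant derivatives are $O(y^{-\kappa})$. Since $\kappa>1$, Theorem 1 shows that $\Theta(t)-\sum_{j\le\nu}a_jt^{j-1}$ is asymptotic to a nonzero multiple of $t^{(\kappa-1)/2}$. This exponent lies strictly between $\nu-1$ and $\nu$, so (1) fails for every choice of coefficients.

**(c)** Let $\mathcal X$ be the space of real smooth $\varphi$ with $\sup y^N|\nabla^j\varphi|<\infty$ for all $N$ and all $j\le\nu$. With these seminorms and those of $C^\infty_{\rm loc}$, it is a Fréchet space in which $C_c^\infty$ is dense.

Suppose (1) holds for every $\varphi\in\mathcal X$. By Theorem 1 with $n=\nu$, its coefficients must be the $a_j(\varphi)$. The functions
$$\mathcal R_t(\varphi)=t^{-\nu}\Big(\Theta(t)-\sum_{j\le\nu}a_j(\varphi)t^{j-1}\Big),\qquad0<t\le1,$$
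are then pointwise bounded on $\mathcal X$. They are continuous by Lemma 7 and Theorem 1. By Baire's theorem they are uniformly bounded on a nonempty open set $\mathcal U$. Letting $t\downarrow0$, we see that $a_{\nu+1}$ is bounded on $\mathcal U\cap C_c^\infty$.

Pick $\varphi_1\in\mathcal U\cap C_c^\infty$. Let $\chi(y)\ne0$ be a bump function supported far out in a cusp, away from $\operatorname{supp}\varphi_1$. If it is far enough out, then
$$\varphi_\xi=\varphi_1+\xi^{-\nu-1/2}\chi(y)\cos(\xi y)$$
lies in $\mathcal U$ for all large $\xi$.

By [3, 10], the integrated heat invariant of index $\nu+1$ on a closed surface is a nonzero constant times $\int|\nabla^{\nu-1}R|^2$, plus the integral of a universal polynomial in $R,\dots,\nabla^{\nu-2}R$. The polynomial is absent for $\nu=1$. For the metrics $e^{2\varphi_\xi}g$, the first integral grows like $\xi$. The second stays bounded, because it involves at most $\nu$ derivatives of $\varphi_\xi$. Thus $|a_{\nu+1}(\varphi_\xi)|\to\infty$, a contradiction. ∎

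## 7. Proof of Theorem 3

By (11) with $n=k=1$,
$$\Phi(t)=B_0/t+B_1+W(t)+e(t),$$
where $e(t)\to0$ as $t\downarrow0$, and $W$ is bounded on $(0,1]$ by (14). Put $\Phi_\infty=\log(A_h/A_g)$. For $\operatorname{Re}s>1$, Lemma 7 and integration by parts give $\Gamma(s)\zeta(s)=s\int_0^\infty t^{s-1}(\Phi-\Phi_\infty)\,dt$. Hence
$$\Gamma(s)\zeta(s)=\frac{sB_0}{s-1}+B_1-\Phi_\infty+s\int_0^1t^{s-1}(W+e)\,dt+s\int_1^\infty t^{s-1}(\Phi-\Phi_\infty)\,dt. \tag{15}$$
This continues $\zeta$ meromorphically to $\operatorname{Re}s>0$. As $s\downarrow0$ it gives
$$\frac{\zeta(s)}s=B_1-\Phi_\infty+s\int_0^1t^{s-1}W(t)\,dt+o(1),$$
which is bounded.

The function $f(y)=y\bar\varphi(y)$ is bounded. By (14),
$$W(t)=\frac1\pi\sum_{l\ge1}\frac1{l^2}\int_0^\infty f\Big(\frac l{v\sqrt t}\Big)\,ve^{-v^2/4}\,dv+o(1).$$
The total weight against which $f$ is integrated is $2\zeta_R(2)/\pi=\pi/3$. For fixed $b>0$, as $s\downarrow0$,
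$$s\int_0^1t^{s-1}f(b/\sqrt t)\,dt=2s\,b^{2s}\int_b^\infty y^{-2s-1}f(y)\,dy=2s\int_0^\infty e^{-2s\xi}f(e^\xi)\,d\xi+o(1).$$
Each of these integral expressions is bounded by $\sup|f|$. Dominated convergence, with $b=l/v$, therefore yields
$$\frac{\zeta(s)}s=B_1-\Phi_\infty+\frac\pi3\cdot2s\int_0^\infty e^{-2s\xi}f(e^\xi)\,d\xi+o(1).$$

By the Hardy–Littlewood–Karamata theorem [7], the Abel means of a bounded function converge if and only if its Cesàro means do, and the limits agree. Here the Cesàro mean over $[0,\log Y]$ is $(\log Y)^{-1}\int_a^Y\bar\varphi\,dy$. This proves the criterion and, with (12), formula (3).

Finally, suppose $\varphi\in H^2$ and $\bar\varphi=r/y+O(y^{-1-\epsilon})$, where we may take $\epsilon\le1$. This estimate then holds on all of $(0,\infty)$. Since
$$\int_0^\infty vP_t^0(v)\,dv=\int_0^\infty p_t(\xi)\sinh\xi\,d\xi=\frac1{2\pi},$$
formula (14) gives $W=\pi r/3+O(t^{\epsilon/2})$. Formula (11) with $n=2$ gives $e=O(t^{1/2})$. So the right side of (15) extends holomorphically across $s=0$. ∎

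## 8. Proof of Theorem 4

In the cusp $Z_i$, the function $\xi=e^{2\pi\sqrt{-1}(x+\sqrt{-1}y)}$ is a conformal coordinate at the puncture, and $g=|d\xi|^2/(|\xi|\log|\xi|)^2$. By uniformization, $g_*$ has the same form in a coordinate $\xi e^{F(\xi)}$, with $F$ holomorphic near $0$. Hence
$$\varphi_*=\log|1+\xi F'(\xi)|-\log\Big(1-\frac{\operatorname{Re}F(\xi)}{2\pi y}\Big).$$
It follows that $\varphi_*=\operatorname{Re}F(0)/(2\pi y)+O(y^{-2})$ and $|\nabla\varphi_*|=O(1/y)$. So $\varphi_*\in\mathcal H^{1,1}$ and $r_*$ exists.

Let $\varphi=\varphi_*+f$ belong to the set in the theorem. The curvature equation $\Delta\varphi_*+R_g=-e^{2\varphi_*}$ can be tested against $f$, because $C_c^\infty$ is dense in $H^1$. The area constraint says $\int(e^{2f}-1)\,dA_{g_*}=0$. Subtracting the two instances of (3) therefore gives
$$\log\frac{\det(\Delta_h,\Delta_g)}{\det(\Delta_{g_*},\Delta_g)}=\frac\pi3(r_*-r)-\frac1{12\pi}\Big(\int|\nabla f|^2dA+\int(e^{2f}-1-2f)\,dA_{g_*}\Big).$$
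The bracket is nonnegative and vanishes only for $f=0$. It remains to show that it can be made arbitrarily small.

Let $\beta$ be smooth, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Fix a nonzero $\chi_0\ge0$ in $C_c^\infty(M)$, and put
$$f_Y=\beta(y/Y)\Big(\frac r{my}-\varphi_*\Big)+s_Y\chi_0 .$$
As $Y\to\infty$, the first summand tends to $0$ uniformly and in $H^1$. We can therefore choose $s_Y\to0$ so that the area constraint holds. The bracket for $f_Y$ then tends to $0$. For large $y$ we have $\varphi_*+f_Y=r/(my)$. So this factor has residue $r$, and it has compact support if $r=0$. ∎
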